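\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\V}{{\bf V}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\kBP}{\kappa_{\rm BP}}
\newcommand{\dPP}{{\mathfrak d}(R^{\rm sPP})}
\newcommand{\non}{{\bf non}}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\esc}{{\rm esc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
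\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Four answers with few creatures]{Four answers with few creatures:\\
short proofs of results of Ros{\l}anowski and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Annotated content}
\begin{enumerate}
\item[0.] {\bf Introduction}
\item[1.] {\bf Forcing with boxes} [A forcing with closed sets adds the
slaloms of the Matet--Pawlikowski problem. Compactness makes it proper.]
\item[2.] {\bf Keeping an ultrafilter alive} [The finite Ramsey theorem and
one game show that this forcing preserves an almost Ramsey ultrafilter.]
\item[3.] {\bf Trees that sometimes split a lot} [One fusion gives both
forcing notions requested by Bartoszy\'nski.]
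\item[4.] {\bf Staying out of narrow slaloms} [Mixed iterations add no Cohen
reals, whether or not CH holds.]
\item[5.] {\bf Shadows of perfect sets} [The Balcerzak--Plewik number.]
\end{enumerate}

\setcounter{section}{-1}
\section{Introduction}

A model with a prescribed behaviour of the reals and $\con=\aleph_2$ is usually
built in two steps. One designs a proper forcing adding the desired real, and
one finds an iterable reason why it adds nothing unwanted. The memoir
Ros{\l}anowski Shelah \cite{RS} develops a general theory for both steps. It
applies the theory to a question of Matet and Pawlikowski, two requests of
Bartoszy\'nski, and a problem of Balcerzak and Plewik.

No single statement of \cite{RS} is labelled as the main one. We take its main
theorem to be these four answers together, and we prove all of them without
using any result of the memoir. Its general theorems on creating pairs and
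its further applications, such as those of Chapter 4, are not reproved here.

\subsection{The content of the paper}
The special notions in the following statement are defined in \ref{ultdef}
and \ref{BPdef}.

\begin{theorem}[Ros{\l}anowski and Shelah]\label{main}\
\begin{enumerate}
\item[(A)] {\rm\cite[6.4.6]{RS}} It is consistent that $\con=\aleph_2$ and
both of the following hold.
\begin{itemize}
\item Some interesting almost Ramsey ultrafilter, which is a $p$-point and
not a $q$-point, is generated by $\aleph_1$ sets.
\item For every $\psi\in\omega^\omega$ and every family $\F$ of $\aleph_1$
infinite partial functions pointwise below $\psi$ there are sets
$W(m)\subseteq\psi(m)$, $|W(m)|\leq m$, such that
$(\forall h\in\F)(\exists^\infty m\in\dom(h))(h(m)\in W(m))$.
\end{itemize}
\item[(B)] {\rm\cite[3.5.2]{RS}} Some proper $\omega^\omega$--bounding forcing
preserves non-meager sets and outer measure, and fails the Sacks property.
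\item[(C)] {\rm\cite[5.4.2(3), 5.4.4]{RS}} For suitable increasing
$f,g\in\omega^\omega$, some proper $\omega^\omega$--bounding and
$(f,g)$--bounding forcing preserves non-meager sets and makes the ground model
reals null. No Cohen real is added by a countable support iteration of proper
forcing notions each of which is $(f,g)$--bounding, or has the Laver property,
or is a measure algebra.
\item[(D)] {\rm\cite[7.1.3, 7.5.2, 7.5.3]{RS}} $\kBP\leq\dPP$, and each of the
following is consistent:
\begin{itemize}
\item $\kBP=\dPP=\aleph_1$ and $\non({\mathcal N})=\con=\aleph_2$;
\item $\dd=\aleph_1$ and $\kBP=\dPP=\non({\mathcal M})=\con=\aleph_2$.
\end{itemize}
\end{enumerate}
\end{theorem}

Sections 1 and 2 prove (A). The proof in \cite{RS} needs the reading of names
for tree creatures (\S2.3), two long theorems for successor steps (6.3.4 and
6.3.6), and the iteration theory of quasi-generic sets for limit steps
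(\S5.3, \S6.1, 6.4.1--6.4.3). We replace the first by the compactness of
$[\omega]^{\leq k}$ and the second by one Ramsey argument, \ref{colour}. The
third is not needed at all: the colouring property of the ultrafilter follows
once certain derived filters are $p$-points, and $p$-points survive limit
steps by Blass Shelah \cite{BS}. The idea of measuring a condition by the
finite sets it covers comes from \cite[6.4.4]{RS}. Our forcing is also a
relative of the splitting tree forcing of Shelah and Spinas (see Spinas
\cite{Sp}, Schilhan \cite{Sc}). Ultrafilters of the kind used here go back to
Laflamme \cite{La}, and derived $p$-points like ours occur in Dobrinen
Todorcevic \cite{DT}.

Section 3 builds the forcing notions of (B) and (C). They are trees of a
familiar type (Goldstern Judah Shelah \cite{GJS}, Bartoszy\'nski Judah
\cite[\S7.3]{BJ}), and the norm for (C) is essentially that of
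\cite[5.4.3]{RS}. The averaging argument for outer measure is close to Sabok
Zapletal \cite{SaZ}.

Section 4 proves the iteration statement of (C), which occupies most of
\cite[\S\S5.2--5.4]{RS}. We use one relation, ``$x$ eventually avoids a slalom
of width $g^k$'', in place of the coherent families of $\bar t$--systems built
there. This also removes the assumption of CH made in \cite{RS}. Iterations
mixing random forcing with the Laver property were treated earlier, see
Bartoszy\'nski Judah Shelah \cite[\S5]{BJS}.

Section 5 proves (D). For the first model the preservation theorems of
\cite[\S7.2, \S7.4]{RS} are replaced by a link between $p$-points and
localization, which we take from Zapletal \cite{Z}. For the second model we
claim no new method. It uses the halving argument of \cite[2.2.11]{RS}, cut
down to one concrete forcing, with a norm in the style of Shelah Zapletal
\cite{ShZ} and Kellner Shelah \cite{KS}.

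\subsection{Notation}
We identify $\cP(\omega)$ with $2^\omega$. The letter $N$ stands for a
countable elementary submodel of a large ${\mathcal H}(\chi)$ containing the
objects under discussion. A forcing is {\em $(f,g)$--bounding} if for every
$x\in\prod_nf(n)$ in the extension there is $S\in\V$ with $|S(n)|\leq g(n)$
and $x(n)\in S(n)$ for all $n$. It has the {\em Laver property} if this holds
for $g(n)=2^n$ and all $f$; Laver forcing and Miller forcing are examples. A
forcing {\em preserves} an ultrafilter if the latter generates an ultrafilter
in the extension.

\subsection{Quoted results}
Besides basic facts about forcing we use the following general theorems. All
iterations have countable support.

\begin{fact}[Shelah {\cite[Ch.~III, VI]{Sh}}]\label{iter}
An iteration of proper $\omega^\omega$--bounding forcing notions is proper and
$\omega^\omega$--bounding. If CH holds, the length is $\omega_2$ and the
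iterands have size at most continuum, then cardinals are preserved,
$\con\leq\aleph_2$ in the extension, and every set of $\aleph_1$ reals lies in
an intermediate model $\V_\alpha$, $\alpha<\omega_2$.
\end{fact}

\begin{fact}[Blass Shelah \cite{BS}; see {\cite[\S6.2]{BJ}}]\label{limit}
An iteration of proper forcing notions of limit length preserves a given
$p$-point if all its proper initial segments do.
\end{fact}

\begin{fact}[Galvin and Shelah; see {\cite[\S4.4]{BJ}}]\label{pgame}
Let $\U$ be a $p$-point. At move $k$ let Player I play $A_k\in\U$ and Player
II a finite $a_k\subseteq A_k$. No strategy of Player I guarantees
$\bigcup_ka_k\notin\U$.
\end{fact}

\begin{fact}[Shelah; in this form Goldstern Kellner
{\cite[Theorem 2.4]{GK}}]\label{tools}
Let $R_0\subseteq R_1\subseteq\ldots$ be binary relations on $\omega^\omega$,
arithmetical in a fixed ground model parameter, and let $R$ be their union.
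Assume that $\dom(R)$ and all sets $\{a:a\,R_j\,x\}$ are closed. Assume also
that every $N$ is {\em covered} by some $x$, meaning that $a\,R\,x$ for all
$a\in N\cap\dom(R)$. Call a forcing {\em preserving} if it has the following
property.
\begin{quote}
Let $x$ cover $N$. Let $N$ contain names $\dot a_i$ for members of $\dom(R)$,
reals $a_i$ $(i<r<\omega)$, and a sequence of successively stronger conditions
$p_m$ forcing $\dot a_i\rest m=a_i\rest m$. Then some $N$--generic condition
stronger than $p_0$ forces that $x$ covers $N[G]$, and that
$\dot a_i\,R_j\,x$ whenever $a_i\,R_j\,x$.
\end{quote}
An iteration of proper preserving forcing notions has a dense preserving
subforcing. In particular, for every $a\in\dom(R)$ in the extension there is
$x\in\V$ with $a\,R\,x$.
\end{fact}

\section{Forcing with boxes}

We want to add a thin subset of $\omega$ meeting every old infinite set. A
condition will be a closed set of candidates, every open piece of which covers
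all small sets lying far enough to the right.

\subsection{Properness}
For a finite $A\subseteq\omega$ let
$\langle A\rangle=\{W\subseteq\omega:A\subseteq W\}$.

\begin{definition}\label{Qdef}
(1) $\q$ consists of the non-empty closed sets $p\subseteq\cP(\omega)$ such
that
\begin{enumerate}
\item[$(\circledast)$] for every clopen $K$ meeting $p$ and every $k$ there is
$\ell$ such that $p\cap K\cap\langle A\rangle\neq\emptyset$ for all
$A\subseteq\omega\setminus\ell$ with $|A|\leq k$.
\end{enumerate}
Smaller sets are stronger conditions.

(2) A {\em $k$--box} is a clopen set
$[s,A]=\{W:W\cap k=s\ \&\ A\subseteq W\}$, where $(s,A)$ belongs to the
compact space $\cP(k)\times[\omega]^{\leq k}$. Let $\tr_k(p)$ be the set of
those $(s,A)$ for which $[s,A]$ meets $p$.

(3) $q\subseteq_kp$ means that $q\subseteq p$ and $\tr_k(q)=\tr_k(p)$.
\end{definition}

\begin{remark}\label{unions}
A non-empty intersection of a condition with a clopen set is a condition. So
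is a finite union $\bigcup_ip_i$ of conditions. Every condition
$q\subseteq\bigcup_ip_i$ is compatible with some $p_i$, because one of the
closed sets $p_i\cap q$ has interior in $q$. Thus the union forces whatever
all the $p_i$ force.
\end{remark}

\begin{lemma}\label{boxes}
Let $p\in\q$ and $k<\omega$.
\begin{enumerate}
\item $\tr_k(p)$ is clopen.
\item Let ${\mathcal E}$ be a family of conditions contained in $p$. If every
$k$--box meeting $p$ meets a member of ${\mathcal E}$, then
$q\subseteq_kp$ for some finite union $q$ of members of ${\mathcal E}$.
\item If $p_k\in\q$ and $p_{k+1}\subseteq_kp_k$ for all $k$, then
$\bigcap_kp_k\in\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set is closed, being a projection of the compact set
$\{(s,A,W):W\in p\cap[s,A]\}$. Given $(s,A)\in\tr_k(p)$, take $\ell$ from
$(\circledast)$ for $K=[s,A]$, with $A\subseteq\ell$. Then
$(s,A')\in\tr_k(p)$ whenever $|A'|\leq k$ and $A'\cap\ell=A$. So the set is
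open.

(2) The open sets $\tr_k(r)$, $r\in{\mathcal E}$, cover the compact set
$\tr_k(p)$.

(3) Let $q=\bigcap_kp_k$. A $k$--box is a union of two $(k+1)$--boxes, so
$p_j\subseteq_kp_k$ for $j\geq k$. By compactness $q$ meets every $k$--box
that $p_k$ meets. It is enough to check $(\circledast)$ for $q$ when $K$ is a
$k$--box $[s,\emptyset]$, since we may increase $k$ and shrink $K$. In this
case the $\ell$ that works for $p_k$ works for $q$.
\end{proof}

\begin{corollary}\label{Qproper}
$\q$ is proper and $\omega^\omega$--bounding.
\end{corollary}

\begin{proof}
Let $p_0\in N$ and let $D_k$ list the open dense subsets of $\q$ in $N$. If a
box $K$ meets $p_k$, then $p_k\cap K$ contains a member of $D_k$. So
\ref{boxes}(2), applied in $N$, gives $p_{k+1}\subseteq_kp_k$ which is a finite
union of members of $D_k\cap N$. By \ref{unions}, the condition
$\bigcap_kp_k$ is $N$--generic and leaves finitely many values to each name
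in $N$ for an integer.
\end{proof}

\subsection{The slalom}

\begin{example}\label{slalom}
For every $\psi\in\omega^\omega$, some $p_\psi\in\q$ forces that there are sets
$W(m)$ as in \ref{main}(A) for the family of all ground model infinite partial
functions below $\psi$.
\end{example}

\begin{proof}[Construction]
Let $\dot W$ name the set of those $n$ for which some member of the generic
filter is contained in $\langle\{n\}\rangle$. For every $p$, the set
$p\cap\langle\{n\}\rangle$ is a condition for almost all $n$. Hence $\dot W$
has infinite intersection with each infinite set from $\V$.

We may assume that $\psi$ is positive. Cut $\omega$ into consecutive intervals
$I_m$ of length $\psi(m)$, identify $I_m$ with $\{m\}\times\psi(m)$, and let
\[p_\psi=\{W:(\forall m)(|W\cap I_m|\leq m)\}.\]
Suppose that $W\in p_\psi\cap K$ with $K$ clopen, and that $\ell=\min I_m$ for
a large enough $m\geq k$. Then $(W\cap\ell)\cup A\in p_\psi\cap K$ for all
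$A\subseteq\omega\setminus\ell$ of size at most $k$. So $p_\psi\in\q$, and it
forces that the sets $\dot W\cap I_m$ are as required.
\end{proof}

\section{Keeping an ultrafilter alive}

The ultrafilter of \ref{main}(A) must have homogeneous sets for colourings of
finite sets. We regard each such colouring as a partition to be decided by
another ultrafilter, and we preserve all these ultrafilters together.

\subsection{Good ultrafilters}
Let $\Delta$ be the union of the {\em columns} $\{i\}\times(i+1)$, $i<\omega$.
For $A\subseteq\Delta$ and $m\geq1$ let $A^{[m]}$ be the set of $m$--element
subsets of $A$ lying in a single column. Call $A$ {\em large} if
$A^{[m]}\neq\emptyset$ for all $m$. Clauses (1)--(3) below are from
\cite[6.2.5]{RS}.

\begin{definition}\label{ultdef}
Let $\D$ be an ultrafilter on $\Delta$.
\begin{enumerate}
\item $\D$ is {\em interesting} if it contains no graph of a function.
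\item Consider the game in which, at move $k$, Player I plays $B_k\in\D$ and
Player II picks a column and a set $a_k\subseteq B_k$ inside it with
$|a_k|\leq k$. Player II wins if $\bigcup_ka_k\in\D$. We call $\D$
{\em semi--Ramsey} if Player I has no winning strategy.
\item $\D$ is {\em almost Ramsey} if it is semi--Ramsey and, for every $n$ and
every finite colouring of $\bigcup_{1\leq m\leq n}\Delta^{[m]}$, there is
$A\in\D$ such that the colour of a subset of $A$ depends only on its size and
its column.
\item $\D$ is {\em good} if it is semi--Ramsey, its members are large, and for
every $m\geq1$ the sets $A^{[m]}$, $A\in\D$, generate an ultrafilter
$\D^{[m]}$ on $\Delta^{[m]}$.
\end{enumerate}
\end{definition}

A strategy of Player I is viewed as a function on the countable set of all
finite sequences of possible moves of Player II.

\begin{proposition}\label{good}
A good ultrafilter $\D$ is interesting, almost Ramsey and not a $q$-point.
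Both $\D$ and all $\D^{[m]}$ are $p$-points. Under CH a good ultrafilter
exists.
\end{proposition}

\begin{proof}
The first sentence is immediate, as no member of $\D$ is a selector for the
columns. Given $A_k\in\D$, let Player I play $A_0\cap\ldots\cap A_k$ at move
$k$. A play won by Player II gives a pseudo-intersection in $\D$. Since
$A\subseteq^*B$ implies $A^{[m]}\subseteq^*B^{[m]}$, each $\D^{[m]}$ is a
$p$-point too.

A $\subseteq^*$--decreasing sequence of large sets $A_m$ has a large
pseudo-intersection: take the union of sets
$b_m\in(A_0\cap\ldots\cap A_m)^{[m]}$. By the finite Ramsey theorem, for every
$c:\Delta^{[n]}\to2$ each large set has a large subset $A$ with $c$ constant
on $A^{[n]}$. Using CH, build a $\subseteq^*$--decreasing $\omega_1$--sequence
of large sets which treats every such $c$, and also every function $\sigma$
from finite sequences of moves of Player II to $\cP(\Delta)$.

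To treat $\sigma$, first shrink the current set to a large $A$ which is almost
contained in or almost disjoint from each value of $\sigma$. If it is almost
contained in all of them, answer $\sigma$ with sets $a_k\subseteq A$ of size
$k$, and pass to the large set $\bigcup_ka_k$. The resulting sequence and the
cofinite sets generate a good ultrafilter.
\end{proof}

\subsection{One step}

\begin{theorem}\label{step}
If $\D$ is good, then $\q$ preserves every $\D^{[n]}$.
\end{theorem}

\begin{proof}
Let $p\in\q$ force $\dot c:\Delta^{[n]}\to2$. Say that a set
$b\subseteq\Delta$ {\em has colour $i$} if $\dot c$ is constantly $i$ on
$b^{[n]}$. For $r\in\q$ let
\[X_i(r,k,m)=\{b\in\Delta^{[m]}:\text{some condition }r'\subseteq_kr
\text{ forces that $b$ has colour $i$}\}.\]

\begin{claim}\label{colour}
There are a condition $p_0\subseteq p$ and $i<2$ such that
$X_i(r,k,m)\in\D^{[m]}$ for all conditions $r\subseteq p_0$ and all $k,m$.
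\end{claim}

\noindent{\em Proof of the claim.}
We first see what follows from $X_i(r,k,m)\notin\D^{[m]}$. For each $b$
outside this set, \ref{boxes}(2) and \ref{unions} give a $k$--box $[s_b,A_b]$
which meets $r$ but meets no subcondition of $r$ forcing that $b$ has colour
$i$. So $r\cap[s_b,A_b]$ forces that $b$ does not have colour $i$. Let $(s,A)$
be the $\D^{[m]}$--limit of $(s_b,A_b)$ in the compact set $\tr_k(r)$, and put
$r^*=r\cap[s,A]\in\q$. For any $\ell$, we have $s_b=s$ and
$A_b\cap\ell\subseteq A$ for $\D^{[m]}$--almost all $b$. Taking
$E_b=A_b\setminus\ell$ we get:
\begin{enumerate}
\item[$(\oplus)$] for every $\ell$ and $\D^{[m]}$--almost every $b$ there is
$E_b\subseteq\omega\setminus\ell$, $|E_b|\leq k$, such that all conditions
contained in $r^*\cap\langle E_b\rangle$ force that $b$ does not have colour
$i$.
\end{enumerate}
This remains true when $r^*$ is strengthened.

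Now suppose that the claim fails. Apply the above for $i=0$ inside $p$, and
then for $i=1$ inside the resulting condition. We get a single
$r^*\subseteq p$ satisfying $(\oplus)$ for both colours $i$, with parameters
$k_i,m_i$ and witnesses $E^i_b$. By the finite Ramsey theorem fix $M$ such
that every $2$--colouring of the $n$--subsets of an $M$--set has, for some
$i$, an $m_i$--subset homogeneous in colour $i$. Take $\ell$ from
$(\circledast)$ for $r^*$, $K=\cP(\omega)$ and $k=2^M(k_0+k_1)$. Choose
$B\in\D$ such that, for this $\ell$, the set $E^i_b$ exists for both $i$ and
all $b\in B^{[m_i]}$. Pick $d\in B^{[M]}$ and let
\[E=\bigcup\{E^i_b:i<2,\ b\in d^{[m_i]}\}.\]
By the choice of $\ell$, the set $r^*\cap\langle E\rangle$ is a condition. It
forces that for neither $i$ does $d$ have an $m_i$--subset of colour $i$. This
contradicts the choice of $M$ and proves the claim.
\medskip

Consider the following strategy of Player I. At move $k$ he has a condition
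$p_k\subseteq p_0$. He plays a set $B_k\in\D$ which misses the columns used so
far and satisfies $B_k^{[m]}\subseteq X_i(p_k,k,m)$ for $1\leq m\leq k$. After
the answer $a_k$ he chooses $p_{k+1}\subseteq_kp_k$ forcing that $a_k$ has
colour $i$. In some play he loses, so $B=\bigcup_ka_k\in\D$. As
$B^{[n]}=\bigcup_ka_k^{[n]}$, the condition $\bigcap_kp_k$ forces that
$\dot c$ is constant on $B^{[n]}$.
\end{proof}

\subsection{The model}

\begin{conclusion}
Part (A) of \ref{main} holds.
\end{conclusion}

\begin{proof}
Assume CH, fix a good $\D$, and iterate $\q$ for $\omega_2$ steps; \ref{iter}
applies by \ref{Qproper}. We show by induction on $\alpha\leq\omega_2$ that
$\D$ generates a good ultrafilter in $\V_\alpha$. Each $\D^{[m]}$ generates an
ultrafilter there, by \ref{step} at successor steps and by \ref{good} and
\ref{limit} at limit steps.

For the game we argue as in \cite[6.2.9]{RS}. Let $\sigma\in\V_\alpha$ be a
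strategy of Player I. Shrinking its values, we may assume that they lie in
$\D$. By properness $\sigma(u)=A_{j(u)}$ for some sequence
$\langle A_j:j<\omega\rangle\in\V$ of members of $\D$. By bounding,
$j(u)\leq J(u)$ for all $u$ and some $J\in\V$. Player II has a play in $\V$
defeating the strategy $u\mapsto\bigcap_{j\leq J(u)}A_j$, and the same moves
defeat $\sigma$.

So $\D$, which has size $\aleph_1$, generates the required ultrafilter. Any
$\psi$ and $\F$ as in (A) lie in some $\V_\alpha$, $\alpha<\omega_2$. Supports
are countable, so by density $p_\psi$ belongs to the generic filter at some
later coordinate. Now apply \ref{slalom}. Since reals are added at every step,
$\con=\aleph_2$.
\end{proof}

\section{Trees that sometimes split a lot}

Both forcing notions requested by Bartoszy\'nski can be taken to have a fusion
like that of Sacks forcing. We describe it once and then vary the norm.

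\subsection{The fusion}

\begin{definition}\label{Tdef}
Let $H(n)$ be finite sets, and let $\|S\|_n\geq0$ be given for non-empty
$S\subseteq H(n)$, with $\|H(n)\|_n\to\infty$. A set of immediate successors of
a node of length $n$ is identified with a subset of $H(n)$. The forcing $\T$
consists of the non-empty trees $p\subseteq\bigcup_n\prod_{i<n}H(i)$ in which
every node has extensions whose successor sets have arbitrarily large norm.
Subtrees are stronger, and $p^{[s]}$ is the tree of nodes of $p$ comparable
with $s$.
\end{definition}

A {\em fusion} inside $p$ produces finite sets of nodes $F_k$ and conditions
$p_s$ for $s\in F_k$, as follows. Start with $F_0=\{\langle\rangle\}$ and any
$p_{\langle\rangle}\subseteq p$. For each $s\in F_k$ choose a node
$t_s\supseteq s$ of $p_s$ and a set $S_s$ of its immediate successors in $p_s$
of norm at least $k$. Let $F_{k+1}=\bigcup_{s\in F_k}S_s$. Then choose any
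conditions $p_u\subseteq(p_s)^{[u]}$ for $u\in S_s$.

The {\em limit} of the fusion is the tree $q$ generated by $\bigcup_kF_k$. It
is a condition, it splits only at the nodes $t_s$, and $q^{[s]}\subseteq p_s$.
It forces that for every $k$ some $p_s$, $s\in F_k$, is in the generic filter.

\begin{proposition}\label{trees}
$\T$ is proper and $\omega^\omega$--bounding. It preserves non-meager sets and
all $p$-points.
\end{proposition}

\begin{proof}
For the first sentence choose the $p_s$, $s\in F_k$, in $N$ and in the $k$th
open dense set from $N$.

Let $Y\subseteq2^\omega$ be non-meager and let $\dot O_k$ be names for open
dense sets. Pick $y\in Y$ Cohen over $N$. For $r\in\T\cap N$ and $k<\omega$,
consider the union of those basic open sets which some extension of $r$ forces
to be contained in $\dot O_k$. It is open dense and coded in $N$, so it
contains $y$. Thus some extension of $r$ in $N$ forces $y\in\dot O_k$. A fusion
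with such choices at stage $k$ forces $y\in\bigcap_k\dot O_k$.

Let $\U$ be a $p$-point and let $p$ force $\dot c:\omega\to2$. Say that $r$
{\em favours} $i$ if there is $A\in\U$ such that, for every finite
$a\subseteq A$, some extension of $r$ forces $\dot c\rest a\equiv i$. Deciding
$\dot c$ along a chain of conditions, we see that every $r\subseteq p$ favours
some $i$. If $r$ does not favour $0$, then no extension of $r$ does. So we may
assume that all extensions of $p$ favour the same $i$. Let Player I in
\ref{pgame} run a fusion. At stage $k$ he plays the intersection of the sets
$A$ for the finitely many conditions he is about to strengthen. He then
strengthens each of them to force $\dot c\rest a_k\equiv i$. In some play
$\bigcup_ka_k\in\U$, and the limit forces that $\dot c$ is constant on this
set.
\end{proof}

\subsection{Examples}

\begin{example}\label{nosacks}
For $H(n)=(n+1)^2$ and $\|S\|_n=|S|/(n+1)$, the forcing $\T$ fails the Sacks
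property and preserves outer measure. With \ref{trees} this gives
\ref{main}(B).
\end{example}

\begin{proof}
Every condition has a node of some length $n$ with more than $n+1$ successors.
So the generic branch escapes each old slalom of width $n+1$.

Let $p$ force that $\dot O$ is open and $\mu(\dot O)<a$, and let
$\mu^*(Y)>a+4\delta$ with $\delta>0$. We find $y\in Y$ and an extension of $p$
forcing $y\notin\dot O$. Run a fusion in which each $p_s$, $s\in F_k$, forces
for a specific clopen set $C_s$ that
\[\bigcup\{[\sigma]:\sigma\in2^k,\ [\sigma]\subseteq\dot O\}\subseteq C_s
\subseteq\dot O\quad\text{and}\quad
\mu(\dot O\setminus C_s)<\delta_k=\delta2^{-k}/|F_k|.\]
Then $\mu(C_u\setminus C_s)<\delta_k$ for $u\in S_s$. So the set $Z_s$ of
points lying in $C_u\setminus C_s$ for at least half of the $u\in S_s$ has
measure at most $2\delta_k$. These bounds add up to $4\delta$. Pick $y\in Y$
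outside $C_{\langle\rangle}$ and outside all $Z_s$.

If $y\notin C_s$, then $y\notin C_u$ for more than half of the $u\in S_s$.
Starting from the root, keep only these $u$. Norms are at worst halved, so we
get a condition. It forces $y\notin\dot O$, because $\dot O$ is the union of
the sets $C_s$ along the generic branch.
\end{proof}

For integers $M<L$ and $S\subseteq[L]^M$, let $\esc(S)$ be the least size of a
subset of $L$ contained in no member of $S$. Plainly $\esc$ is monotone,
\[\esc(S\cup S')\leq\esc(S)+\esc(S'),\qquad\esc([L]^M)=M+1,\]
and $\esc(S)>1$ if and only if $\bigcup S=L$.

\begin{example}\label{null}
There are increasing $f,g$ with
\begin{equation}\label{growth}
g(n)\geq2^n\quad\text{and}\quad f(n)\geq2^{g(n)^n}\quad\text{for all }n,
\end{equation}
and a forcing $\T$ which is $(f,g)$--bounding and makes the ground model reals
null.
\end{example}

\begin{proof}[Construction]
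Recursively let $g(n)=\prod_{i<n}|H(i)|$. Let $f(n)$ be a power of $2$, as
large as we please, which exceeds the earlier values and satisfies
\eqref{growth}. Put
\[b_n=\prod_{i\leq n}f(i),\quad M_n=b_n^{\,n},\quad L_n=2^{n+1}M_n,\quad
H(n)=[L_n]^{M_n},\]
and $\|S\|_n=\log_{b_n}\esc(S)$. Then $\|H(n)\|_n>n$. If a set is divided
into $b_n$ parts, the norm of some part is smaller by at most $1$.

Let $\dot w$ name the generic branch. A successor set of positive norm covers
$L_n$. By density, every old $y\in\prod_nL_n$ has $y(n)\in\dot w(n)$ infinitely
often. The set of all such $y$ is null, as $\sum_nM_n/L_n<\infty$.

Let $p$ force $\dot\tau\in\prod_nf(n)$. In a fusion choose for $s\in F_k$ a
node $t_s$, say of length $n$, whose successor set has norm at least $k+1$.
Decide $\dot\tau\rest(n+1)$ above each successor. Then choose $S_s$ of norm at
least $k$ on which the decisions agree. Let $q$ be the limit and let $v\in q$
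have length $m$. There is no splitting in $q$ between $v$ and the shortest
$t_s\supseteq v$, so $q^{[v]}$ decides $\dot\tau(m)$. There are at most $g(m)$
such $v$.
\end{proof}

\section{Staying out of narrow slaloms}

A Cohen real is eventually different from no old real. We show that in the
iterations of \ref{main}(C) every point of a suitable space is eventually
different from an old one. Throughout the section $f,g$ are any functions
satisfying \eqref{growth}. This covers \ref{null} and all the pairs
constructed in \cite[5.4.1]{RS}.

\begin{definition}\label{narrowdef}
Let $E_n$ be a set of size $g(n)^n$. A sequence $A$ of sets $A_n\subseteq E_n$
is {\em $k$--narrow} if $|A_n|\leq g(n)^k$ for all $n$, and {\em narrow} if it
is $k$--narrow for some $k$. A point $x\in\prod_nE_n$ {\em avoids $A$ from $m$
on} if $x(n)\notin A_n$ for all $n\geq m$.
\end{definition}

Since $|E_0|=1$ and $g(n)\geq2^n$, any bound $|A_n|\leq C(n+1)g(n)^k$ makes
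$A$ narrow, with an exponent depending only on $C$ and $k$.

\begin{lemma}\label{hull}
Let $\p$ be $(f,g)$--bounding or a measure algebra, and let $p$ force that
$\dot A$ is $k$--narrow. There are a $(k+1)$--narrow $B$ and an extension $q$
of $p$ such that, whenever $x\in\V$ avoids $B$ from $m\geq2$ on:
\begin{enumerate}
\item $q$ forces that $x$ avoids $\dot A$ from some point on;
\item some extension $q'$ of $q$ forces that $x$ avoids $\dot A$ from $m$ on.
In the $(f,g)$--bounding case $q'=q$ works.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E_n$ has at most $f(n)$ subsets. So in the first case some $q$ leaves,
for each $n$, at most $g(n)$ possible values to $\dot A_n$. Let $B_n$ be their
union.

In the second case let $q=p$. Let $B_n$ consist of those $e$ for which
``$e\in\dot A_n$'' has probability at least $1/g(n)$ given $p$. Summing over
$e$ shows that $|B_n|\leq g(n)^{k+1}$. Given $p$, the probabilities of
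``$x(n)\in\dot A_n$'' for $n\geq m$ add up to at most
$\sum_{n\geq2}2^{-n}<1$. This gives (2), and the Borel--Cantelli lemma gives
(1).
\end{proof}

\begin{theorem}\label{nocohen}
An iteration of proper forcing notions, each of which is $(f,g)$--bounding or
a measure algebra, adds no Cohen reals.
\end{theorem}

\begin{proof}
Let $(k,A)\,R_j\,x$ mean that $A$ is $k$--narrow and $x\in\prod_nE_n$ avoids
$A$ from $j$ on. We code $(k,A)$ by the sequence $k,A_0,A_1,\ldots$ of
integers. The closedness demands of \ref{tools} then hold. Finitely many
narrow sequences fail to cover $E_n$ for large $n$, so by diagonalization
every $N$ is covered.

We check that each iterand is preserving. Let $N$, $x$,
$\dot a_i=(\dot k_i,\dot A^i)$, $a_i=(k_i,A^i)$ and $p_m$ be as in
\ref{tools}. After dropping the first term of the sequence, $p_m$ forces that
$\dot k_i=k_i$ and that $\dot A^i_n=A^i_n$ for $n<m$. Put
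$\dot A_n=\bigcup_{i<r}\dot A^i_n$, and fix $k$ such that $p_0$ forces that
$\dot A$ is $k$--narrow. Inside $N$ apply \ref{hull} to each $p_m$, getting
$B^m$ and $q_m$. The sequence
\[B_n=\bigcup_{m\leq n}B^m_n\qquad(n<\omega)\]
is narrow and belongs to $N$. So $x$ avoids it from some $m\geq2$ on. In
particular $x$ avoids $B^m$ from this same $m$ on.

By \ref{hull}(2), some $N$--generic condition $q$ stronger than $p_m$ forces
that $x$ avoids $\dot A$ from $m$ on. (In the first case extend $q_m\in N$ by
properness. In the second every condition is $N$--generic.) Below $m$ the
sequences $\dot A^i$ and $A^i$ agree, so $q$ forces $\dot a_i\,R_j\,x$
whenever $a_i\,R_j\,x$. Moreover, for any name in $N$ for a narrow sequence,
the conditions given by \ref{hull} form a dense set in $N$. A generic filter
containing $q$ meets it inside $N$, and the corresponding $B$ can be taken in
$N$. So by \ref{hull}(1), $q$ forces that $x$ covers $N[G]$.

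Finally let $y\in\prod_nE_n$ be in the extension by the iteration. Applying
\ref{tools} to $A_n=\{y(n)\}$, we find an old $x$ eventually different from
$y$. Thus $y$ lies in an old meager subset of the Cantor space $\prod_nE_n$.
\end{proof}

\begin{conclusion}
Part (C) of \ref{main} holds.
\end{conclusion}

\begin{proof}
Use \ref{trees}, \ref{null} and \ref{nocohen}. The Laver property implies
$(f,g)$--bounding because $g(n)\geq2^n$.
\end{proof}

\section{Shadows of perfect sets}

The last question asks how many sets of coordinates are needed to give a full
projection to every perfect subset of a fixed perfect set. We first bound this
number and then make it large.

\begin{definition}[see {\cite[\S7.1]{RS}}]\label{BPdef}
(1) $\kBP$ is the least size of a family $\K\subseteq[\omega]^\omega$ for
which there is a perfect $Q\subseteq2^\omega$ such that every perfect
$P\subseteq Q$ has $\{x\rest X:x\in P\}=2^X$ for some $X\in\K$.

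(2) A sequence $\langle w_i:i\in B\rangle$, with $B$ infinite and
$w_i\in[\omega]^i$, {\em captures} $\eta\in\omega^\omega$ if $\eta(i)\in w_i$
for all $i\in B$. The number $\dPP$ is the least size of a family of such
sequences which together capture all of $\omega^\omega$.
\end{definition}

\subsection{Keeping the number small}

\begin{proposition}\label{bound}
$\aleph_1\leq\kBP\leq\dPP$.
\end{proposition}

\begin{proof}
Each projection $Q\to2^X$ has a nowhere dense fibre. Countably many such fibres
miss some perfect subset of $Q$. This gives the first inequality.

List the clopen subsets of $2^\omega$ without repetitions. Let $e(x)(n)=1$ if
$x$ is in the $n$th of them and $e(x)(n)=0$ otherwise, and put
$Q=e[2^\omega]$. Since $e$ is an embedding, it is enough by compactness to
find $\dPP$ infinite sequences of clopen sets such that on every perfect
$P\subseteq2^\omega$ one of them is independent.

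For $i\geq1$, an {\em $i$--guess} is a set $a\subseteq2^\ell$, for some
$\ell\geq i$, in which every $\nu\in2^i$ has either no extension or at least
$2i$ extensions. We code guesses by integers. Fix $\langle w_i:i\in B\rangle$
and a positive $i\in B$. Go through the $i$--guesses $a\in w_i$ in order of
decreasing $\ell$. For each $\nu\in2^i$ extended in $a$, pick two extensions of
$\nu$ in $a$ incomparable with all earlier picks. This is possible because at
most $2i-2$ earlier picks extend $\nu$, and each excludes at most one member of
$a$. Let $C_i$ be the union of the basic sets given by the first members of
the pairs. Finally, thin out $B$ so that each $C_i$ depends only on
coordinates below the next element of $B$.

For a perfect $P$, let $\eta(i)$ be an $i$--guess of the form
$\{x\rest\ell:x\in P\}$. If the sequence captures $\eta$, then $C_i$ splits
every non-empty $P\cap[\nu]$, $\nu\in2^i$. So the thinned sequence of the
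$C_i$ is independent on $P$.
\end{proof}

\begin{conclusion}\label{small}
It is consistent that $\kBP=\dPP=\aleph_1$ and
$\non({\mathcal N})=\con=\aleph_2$.
\end{conclusion}

\begin{proof}
Iterate the forcing of \ref{null} for $\omega_2$ steps over a model of CH.
Then $\non({\mathcal N})=\con=\aleph_2$ by \ref{iter}. A $p$-point preserved by
a proper forcing generates a $p$-point, so by \ref{trees} and \ref{limit} all
$p$-points of $\V$ are preserved. We show that every $\eta\in\omega^\omega$ is
captured by a sequence from $\V$.

Take $\psi\in\V$ with $\psi(n)>\max(n,\eta(n))$ for all $n$. Let $\Omega$ be
the disjoint union of the columns $[\psi(n)]^n$, $n\geq1$. Call
$A\subseteq\Omega$ {\em wide} if $\esc$ is unbounded on its columns. The set
$\Omega$ is wide, and one of any two parts of a wide set is wide. A
$\subseteq^*$--decreasing sequence of wide sets has a wide pseudo-intersection,
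as in \ref{good}. So CH gives a $p$-point $\U\in\V$ consisting of wide sets.
The set $\{(n,w)\in\Omega:\eta(n)\notin w\}$ is not wide, hence it is disjoint
from some $A\in\U$. In $\V$, pick one element from each non-empty column of
$A$. The resulting sequence captures $\eta$.
\end{proof}

\subsection{Making the number large}
We add a generic product of pairs $\prod_nw(n)$, where $w(n)\in[H_n]^2$. The
finite sets $H_n$ are defined recursively. Put
\[\pi_n=\prod_{i<n}|H_i|^2,\qquad\varepsilon_n=1/(2\pi_n),\qquad
L_n=2^{(n+1)\pi_n}.\]
Let $R^n_0=2$. Let $R^n_{j+1}$ be so large that every $L_n$--colouring of the
points, or of the pairs, of a set of size $R^n_{j+1}$ has a homogeneous set of
size $R^n_j$. For $|B|\geq2$ put $\rho_n(B)=\max\{j:R^n_j\leq|B|\}$. Choose
$H_n$ with $\varepsilon_n\log_2\rho_n(H_n)\geq n$.

\begin{definition}\label{Hdef}
A {\em creature} at $n$ is a pair $(B,r)$ with $B\subseteq H_n$ and $r$ a real,
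$0\leq r\leq\rho_n(B)-1$. Its {\em norm} is
$\varepsilon_n\log_2(\rho_n(B)-r)$. It is strengthened by shrinking $B$ and
increasing $r$. A {\em tail} at $m$ is a sequence of creatures
$\langle(B_n,r_n):n\geq m\rangle$ with norms tending to infinity.

A condition in $\Hh$ is a {\em stem} $w\in\prod_{n<m}[H_n]^2$ followed by a
tail at $m$. It is strengthened by extending the stem with pairs from the sets
$B_n$ and strengthening the remaining creatures. Let $\pos(p,n)$ be the set of
stems of length $n$ allowed by $p$; there are at most $\pi_n$ of them. For such
a stem $u$, let $p\wedge u$ be $u$ followed by the creatures of $p$ from $n$
on. We say that $p$ {\em essentially decides} $\dot\tau$ if, for some $n$, all
$p\wedge u$ with $u\in\pos(p,n)$ decide $\dot\tau$. This property passes to
stronger conditions.
\end{definition}

A creature $(B,r)$ at $n$ of norm at least $1$ admits two operations. Each
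lowers the norm by at most $\varepsilon_n\leq1/2$. To {\em homogenize} it for
an $L_n$--colouring of points or of pairs, shrink $B$ to a homogeneous set,
lowering $\rho_n$ by at most $1$. To {\em halve} it, replace $r$ by
$(\rho_n(B)+r)/2$. If $(B',r')$ is stronger than the half, then
$\rho_n(B')-r\geq(\rho_n(B)-r)/2$. Hence:
\begin{enumerate}
\item[$(\boxtimes)$] restoring $r$ gives a creature $(B',r)$ whose norm is at
least that of $(B,r)$ minus $\varepsilon_n$.
\end{enumerate}

\begin{lemma}\label{halving}
Let $\dot\tau$ name an ordinal and let $k\geq1$. Suppose that $p\in\Hh$ has a
stem of length at most $n_0$ and norms at least $k+1$ from $n_0$ on. Then some
extension $q$ of $p$ agrees with $p$ below $n_0$, has norms at least $k$ from
$n_0$ on, and essentially decides $\dot\tau$.
\end{lemma}

\begin{proof}
We strengthen $p$ in stages. At the start of stage $j$ the norms from $n_j$ on
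are at least $\theta=k+j+1$. Go through the allowed stems $u$ of length $n_j$.
Ask whether the current tail at $n_j$ can be strengthened, keeping all norms at
least $\theta-\varepsilon_{n_j}$, so that $u$ followed by it essentially
decides $\dot\tau$. If so, do this and call $u$ {\em lucky}. If not, halve
every creature of the tail. In either case lower $\theta$ by
$\varepsilon_{n_j}$. The total loss at this stage is at most $1/2$. Then choose
$n_{j+1}>n_j$ from which on the norms are at least $k+j+2$.

The limit $p^*$ has norms at least $k+j+1/2$ on $[n_j,n_{j+1})$. Homogenize
each creature of this block once, from the top down, so that the luck of a stem
of length $n_{j+1}$ depends only on its restriction to $n_j$. In detail, when
we reach $n$, luck has become a function of the restriction to $n+1$. We
colour a pair $e\subseteq B_n$ by the values of this function at $u^\frown e$
for $u\in\pos(p^*,n)$, which takes at most $2^{\pi_n}$ colours. Doing this in
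all blocks gives a condition $q$ with the required norms.

We claim that $u\in\pos(q,n_j)$ is lucky whenever some extension $q'$ of
$q\wedge u$ with stem $u$ essentially decides $\dot\tau$. Otherwise the tail was
halved when $u$ was considered; let $\theta$ be the bound at that moment. Take
$\ell$ such that $q'\wedge v$ decides $\dot\tau$ for all $v\in\pos(q',\ell)$,
and the norms of $q'$ are at least $\theta$ from $\ell$ on. Below $\ell$,
restore in $q'$ the numbers $r_n$ from before that halving. The new condition
still essentially decides $\dot\tau$, and by $(\boxtimes)$ its norms are at
least $\theta-\varepsilon_{n_j}$. So $u$ was lucky after all.

Now let $u\in\pos(q,n_0)$. Some extension of $q\wedge u$ decides $\dot\tau$, and
we may take its stem $v$ to have length $n_j$ for some $j$. By the claim $v$ is
lucky. If $j>0$, then all stems in $\pos(q,n_j)$ extending $v\rest n_{j-1}$ are
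lucky. Hence $q\wedge(v\rest n_{j-1})$ essentially decides $\dot\tau$, and
$v\rest n_{j-1}$ is lucky by the claim. Descending in this way we find that
$u$ is lucky. As $u$ was arbitrary, $q$ essentially decides $\dot\tau$.
\end{proof}

\begin{proposition}\label{pairs}
$\Hh$ is proper and $\omega^\omega$--bounding, and it makes the ground model
reals meager. It adds a perfect set $P\subseteq\prod_nH_n$ which no continuous
function coded in $\V$ maps onto $2^\omega$.
\end{proposition}

\begin{proof}
Let $\dot\tau_k$, $k\geq1$, list the names for ordinals in $N$, and let
$p_1\in N$. Given $p_k$, apply \ref{halving} in $N$ to $\dot\tau_k$ and $k$,
with $n_0$ larger than at the previous step, to get $p_{k+1}$. The limit is a
condition which confines each $\dot\tau_k$ to a finite subset of $N$. This
gives properness and bounding.

Let $w$ be the union of the generic stems and let $P=\prod_nw(n)$. Consider a
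condition with stem of length $j$ and all norms at least $1$; such conditions
are dense. For $y\in\prod_nH_n$ we can homogenize each $B_n$ so that it omits
$y(n)$. So all old points lie in the meager set
$\{y:(\forall^\infty n)(y(n)\notin w(n))\}$.

Let $F:\prod_nH_n\to2^\omega$ be continuous. Then $F(x)\rest(j+1)$ depends only
on $x\rest\ell$ for some $\ell\geq j$. Homogenize $B_{\ell-1},\ldots,B_j$ in
turn, colouring a point of $B_n$ by the function $\prod_{i<n}H_i\to2^{j+1}$
that it induces. This takes at most $L_n$ colours. The resulting condition
forces that on $P$ the value $F(x)\rest(j+1)$ depends only on $x\rest j$. So it
takes at most $2^j$ of its $2^{j+1}$ possible values on $P$.
\end{proof}

\begin{conclusion}
It is consistent that $\dd=\aleph_1$ and
$\kBP=\dPP=\non({\mathcal M})=\con=\aleph_2$. With \ref{bound} and \ref{small}
this gives \ref{main}(D).
\end{conclusion}

\begin{proof}
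Iterate $\Hh$ for $\omega_2$ steps over a model of CH. By \ref{iter} and
\ref{pairs} we get $\dd=\aleph_1$ and $\non({\mathcal M})=\con=\aleph_2$. A
perfect set $Q$, a homeomorphism $e:\prod_nH_n\to Q$ and a family $\K$ of size
$\aleph_1$ are all coded in some $\V_\alpha$. Let $P$ be the set added at step
$\alpha$. For each $X\in\K$, the projection of $e[P]$ to $X$ omits some finite
pattern, and this remains so in the final model. Hence $\kBP=\aleph_2$, and
\ref{bound} does the rest.
\end{proof}

\section*{List of definitions}
\begin{enumerate}
\item[\ref{Qdef}] the forcing $\q$, boxes, $\tr_k$, $\subseteq_k$;
\item[\ref{ultdef}] interesting, semi--Ramsey, almost Ramsey and good
ultrafilters, $\D^{[m]}$;
\item[\ref{Tdef}] the forcing $\T$ and, after it, fusions;
\item[\ref{narrowdef}] narrow sequences, avoiding;
\item[\ref{BPdef}] $\kBP$, capturing, $\dPP$;
\item[\ref{Hdef}] creatures, the forcing $\Hh$, essential decision.
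\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the Structure
of the Real Line}, A K Peters, 1995.
\bibitem{BJS} T. Bartoszy\'nski, H. Judah and S. Shelah, The Cicho\'n diagram,
{\em J. Symbolic Logic} 58 (1993); arXiv:math/9905122.
\bibitem{BS} A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed,
{\em Ann. Pure Appl. Logic} 33 (1987).
\bibitem{DT} N. Dobrinen and S. Todorcevic, A new class of
Ramsey-classification theorems and their application in the Tukey theory of
ultrafilters, Part 1, {\em Trans. Amer. Math. Soc.} 366 (2014).
\bibitem{GJS} M. Goldstern, H. Judah and S. Shelah, Strong measure zero sets
without Cohen reals, {\em J. Symbolic Logic} 58 (1993); arXiv:math/9306214.
\bibitem{GK} M. Goldstern and J. Kellner, New reals: can live with them, can
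live without them, {\em Math. Log. Quart.} 52 (2006); arXiv:math/0505471.
\bibitem{KS} J. Kellner and S. Shelah, Creature forcing and large continuum:
the joy of halving, {\em Arch. Math. Logic} 51 (2012).
\bibitem{La} C. Laflamme, Forcing with filters and complete combinatorics,
{\em Ann. Pure Appl. Logic} 42 (1989).
\bibitem{RS} A. Ros{\l}anowski and S. Shelah, Norms on possibilities I: forcing
with trees and creatures, {\em Mem. Amer. Math. Soc.} 141 (1999), no.~671;
arXiv:math/9807172.
\bibitem{SaZ} M. Sabok and J. Zapletal, Forcing properties of ideals of closed
sets, {\em J. Symbolic Logic} 76 (2011); arXiv:1001.2819.
\bibitem{Sc} J. Schilhan, Tree forcing and definable maximal independent sets
in hypergraphs, arXiv:2009.06445.
\bibitem{Sh} S. Shelah, {\em Proper and Improper Forcing}, second edition,
Springer, 1998.
\bibitem{ShZ} S. Shelah and J. Zapletal, Ramsey theorems for product of finite
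sets with submeasures, {\em Combinatorica} 31 (2011).
\bibitem{Sp} O. Spinas, Analytic countably splitting families,
{\em J. Symbolic Logic} 69 (2004).
\bibitem{Z} J. Zapletal, Preserving $P$-points in definable forcing,
{\em Fund. Math.} 204 (2009).
\end{thebibliography}

\end{document}
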